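# Counting sets with small sumset by deleting one element

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be an $n$-element subset of an abelian group. Liu, Mattos and Szabó proved that if $2s\le m=o(s^2/(\log n)^2)$, then at most $2^{o(s)}\binom{(m+\beta)/2}{s}$ sets $A\subseteq Y$ satisfy $|A|=s$ and $|A+A|\le m$. Here $\beta$ is the order of the largest subgroup of order at most $m+o(m)$. We give a short, self-contained proof that uses no containers. A double count and a Pollard-type inequality compare the number of such sets of size $j$ with the number of size $j-1$, and the theorem follows by multiplying these comparisons.

## 1. Introduction

Throughout, $G$ is an abelian group, $Y\subseteq G$ has $n$ elements, and $m,s$ are positive integers. Put
$$
\mathcal F_j=\{A\subseteq Y:\ |A|=j,\ |A+A|\le m\},\qquad N_j=|\mathcal F_j|.
$$
For $x\ge1$, let $\beta_G(x)$ be the order of the largest subgroup of $G$ with at most $x$ elements. For real $x\ge s$, write $\binom xs=x(x-1)\cdots(x-s+1)/s!$.

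We prove the main theorem of Liu, Mattos and Szabó [9, Theorem 1.2] in the following explicit form.

**Theorem 1.** *Suppose that $n\ge3$, $2s\le m$ and*
$$
\varepsilon:=\Big(\frac{\sqrt m\,\ln n}{s}\Big)^{1/2}\le\frac17 .
$$
*Then*
$$
N_s\le e^{11\varepsilon s}\binom{(m+\beta)/2}{s},\qquad\text{where }\ \beta=\beta_G\big((1+4\varepsilon^2)m\big).
$$
*In particular, if $2s\le m=o\big(s^2/(\log n)^2\big)$, then $N_s\le 2^{o(s)}\binom{(m+\beta)/2}{s}$ with $\beta=\beta_G(m+o(m))$.*

### Previous work

For $Y=\{1,\dots,n\}\subseteq\mathbb Z$, Alon, Balogh, Morris and Samotij [1] conjectured the bound $2^{o(s)}\binom{m/2}{s}$ when $m=o(s^2)$ and $\log n=o(s)$. Green and Morris [6] proved it for bounded $m/s$. Campos [3] proved it for $m=o(s^2/(\log n)^3)$ and extended it to all abelian groups. An example of Morris, described in [3], shows that it can fail when $m$ is much larger than $s^2/\log n$.

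Liu, Mattos and Szabó [9] reached the range $m=o(s^2/(\log n)^2)$. They run a graph container algorithm and then repeatedly apply a hypergraph container algorithm. They bound the size of the resulting containers with a Pollard-type supersaturation lemma quoted from [4].

Recent work in the integers also uses containers. Nenadov and Verlinde [10] develop a container procedure tailored to sumsets and obtain stronger results on typical structure. They record the range of [9] as the best known for the counting problem, and note that further progress has been announced by Alon and Pham [2]. Campos, Dahia and Marciano [5] treat $m\le s^{1+\alpha}$ for a small $\alpha>0$, including the case $s=O(\log n)$. We know of no earlier proof of the theorem of [9], or of that of [3], which avoids containers.

### What is new

We replace the entire container construction by one inequality.

**Proposition 2.** *Let $t$ be an integer with $1\le t\le\sqrt m$, let $\beta\ge\beta_G(m+t^2)$, and put $M=(m+\beta+t^2)/2$. Then for every integer $j\ge 6m/t$,*
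$$
\Big(j-\frac{6m}{t}\Big)N_j\ \le\ (M-j+1)\,N_{j-1}.
$$

This is an approximate form of the identity $j\binom Mj=(M-j+1)\binom M{j-1}$, and its coefficients do not depend on $n$.

The idea is as follows. Deleting a typical element $a$ from $A\in\mathcal F_j$ destroys few sums, so $a$ is a "cheap" extension of $B=A\setminus\{a\}$. A double count shows that, in total over all $B$, few pairs of cheap extensions of $B$ have their sum outside $B+B$. A Pollard-type inequality then limits the average number of cheap extensions.

Because we need only an average over $B$, there are no fingerprints to select and no containers to construct or shrink. The proof quotes no external result. It also gives smaller error terms: in our notation, the proof in [9] gives the factor $e^{O(\varepsilon^{1/3}s)}$ and $\beta_G\big((1+O(\varepsilon^{2/3}))m\big)$. Moreover, it allows $\ln n$ to be replaced by $\ln(3+n/m)$ in the asymptotic statement (Corollary 4). We do not reprove the container theorem of [9] or its other applications.

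Comparing consecutive levels of a family closed under taking subsets is a classical device, as in the local LYM inequality. Lemma 3 below is a variant of known extensions of Pollard's theorem [11] to abelian groups, due to Green and Ruzsa [7] and Hamidoune and Serra [8]; see also [3]. We prove it in full by Pollard's union–intersection induction. The edge count giving $|X|\le2m$ in Section 3 also appears in [9, Section 3].

## 2. A Pollard-type inequality

For finite sets $C,D,W\subseteq G$, let
$$
e_W(C,D)=\big|\{(c,d)\in C\times D:\ c+d\notin W\}\big|.
$$
This is symmetric in $C$ and $D$. If $|W|\le m$, then for each $d$ at most $m$ elements $c$ satisfy $c+d\in W$. Hence
$$
e_W(C,D)\ge |D|\,(|C|-m). \tag{1}
$$

**Lemma 3.** *Let $q\ge0$ be an integer and let $\beta\ge\beta_G(m+q)$. If $|W|\le m$ and $|C|,|D|\ge q$, then*
$$
e_W(C,D)\ge q\,\big(|C|+|D|-m-\beta-q\big).
$$

*Proof.* Fix $m$ and $\beta$, and use induction on $|D|$, for all $C,W,q$ simultaneously. The case $q=0$ is trivial, so let $q\ge1$.

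If $|D|\le\beta$, the claim follows from (1) applied to a $q$-element subset of $D$. If $|C|\ge m+q$, it also follows from (1), since then
$$
|D|(|C|-m)\ge q(|C|-m)+q(|D|-q).
$$

So assume that $|D|>\beta$ and $|C|<m+q$. The subgroup $H=\{h\in G:C+h=C\}$ has order at most $|C|$, so $|H|\le\beta<|D|$. Thus there are $d,d'\in D$ with $d'-d\notin H$, and hence there is $c\in C$ with $c+d'-d\notin C$.

Translate both $D$ and $W$ by $c-d$, which does not change $e_W(C,D)$. Now $I=C\cap D$ has size $i$ with $0<i<|D|$. We have
$$
e_W(C,D)=e_W(C\cup D,\,I)+e_W(C\setminus I,\,D\setminus I), \tag{2}
$$
because both sides equal $e_W(C,I)+e_W(I,D\setminus I)+e_W(C\setminus I,D\setminus I)$. Also $|C\cup D|+|I|=|C|+|D|$.

If $i\ge q$, the induction hypothesis applied to the first term on the right of (2) proves the claim. If $i<q$, apply (1) to the first term, and the induction hypothesis with $q-i$ in place of $q$ to the second. Writing $R=|C|+|D|-m-\beta$, we get
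$$
e_W(C,D)\ge i(R-i)+(q-i)(R-q-i)=q(R-q).\qquad\square
$$

## 3. Proof of Proposition 2

For $B\subseteq Y$ and $x\in Y$, let
$$
d_B(x)=|(x+B)\setminus(B+B)|.
$$
For $B\in\mathcal F_{j-1}$, define its set of *cheap extensions* by
$$
E_B=\{a\in Y\setminus B:\ B\cup\{a\}\in\mathcal F_j,\ d_B(a)<t\},
$$
and put
$$
C_B=B\cup E_B,\qquad f_B=e_{B+B}(C_B,C_B).
$$
Since $d_B$ vanishes on $B$, every $x\in C_B$ satisfies $d_B(x)\le t-1$.

For $A\in\mathcal F_j$ and $a\in A$, write $A_a=A\setminus\{a\}$, and note that $A_a\in\mathcal F_{j-1}$. A sum $a_1+a_2$ of elements of $A$ lies in $A_a+A_a$ unless $a\in\{a_1,a_2\}$. Therefore
$$
\sum_{a\in A}\big|(A+A)\setminus(A_a+A_a)\big|\le 2m. \tag{3}
$$
All sums over $B$ below run over $\mathcal F_{j-1}$.

**Step 1: most deletions are cheap.** Let $A\in\mathcal F_j$ and $a\in A$. If $a\notin E_{A_a}$, then $d_{A_a}(a)\ge t$, so $a$ contributes at least $t$ to (3). This happens for at most $2m/t$ elements of $A$. Counting the remaining pairs $(A,a)$ gives
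$$
\sum_B|E_B|\ge\Big(j-\frac{2m}t\Big)N_j. \tag{4}
$$

**Step 2: few pairs in $C_B$ have their sum outside $B+B$.** We claim that
$$
\sum_B f_B\le 8mt\,N_j. \tag{5}
$$
Every pair counted by $f_B$ has an entry in $E_B$. So $\sum_Bf_B$ is at most twice the number of triples $(B,a,x)$ with
$$
a\in E_B,\qquad x\in C_B,\qquad a+x\notin B+B.
$$
Group these triples according to the set $A=B\cup\{a\}\in\mathcal F_j$. For fixed $A$, a triple is determined by $(a,x)$, since $B=A_a$. There are two kinds of pairs $(a,x)$.

* *Pairs with $a+x\in A+A$.* Here $a+x\in(A+A)\setminus(A_a+A_a)$, so by (3) there are at most $2m$ such pairs.

* *Pairs with $a+x\notin A+A$.* Since $d_A(x)\le d_B(x)+1\le t$, the element $x$ lies in the set $X=\{y\in Y:d_A(y)\le t\}$, which depends only on $A$. The number of such pairs is therefore at most $e_{A+A}(X,A)\le t|X|$. By (1) and $j\ge6m/t\ge 2t$,
$$
j(|X|-m)\le e_{A+A}(X,A)\le t|X|\le j|X|/2.
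$$
Hence $|X|\le2m$, and there are at most $2mt$ such pairs.

Each $A$ thus accounts for at most $2m+2mt\le4mt$ triples, which proves (5).

**Step 3: apply Lemma 3.** For every $B\in\mathcal F_{j-1}$ we have
$$
|C_B|\le M+\frac{f_B}{2t^2}. \tag{6}
$$
If $|C_B|\ge t^2$, this is Lemma 3 with $C=D=C_B$, $W=B+B$ and $q=t^2$. Otherwise it is trivial, because $t^2\le m$ implies $t^2\le M$.

Since $|E_B|=|C_B|-j+1$, inequalities (4), (6) and (5) give
$$
\Big(j-\frac{2m}t\Big)N_j\ \le\ \sum_B|E_B|\ \le\ (M-j+1)N_{j-1}+\frac{4m}{t}N_j .
$$
This proves the proposition. $\square$

## 4. Proof of Theorem 1

Put $t=\lceil\varepsilon\sqrt m\rceil$ and $k=\lceil6m/t\rceil$. Since $\varepsilon^2m=m^{3/2}(\ln n)/s\ge1$, we have
$$
t\le2\varepsilon\sqrt m\le\sqrt m,\qquad k\le\frac{7m}{t}\le\frac{7\sqrt m}{\varepsilon}=\frac{7\varepsilon s}{\ln n}\le s. \tag{7}
$$
Thus Proposition 2 applies with $\beta=\beta_G((1+4\varepsilon^2)m)$. Write $L=(m+\beta)/2$ and $M=L+t^2/2$, so that
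$$
s\le L\le M\le(1+4\varepsilon^2)L.
$$

For $k<j\le s$, the proposition gives $N_j\le\frac{M-j+1}{j-k}N_{j-1}$. Starting from $N_k\le\binom nk$, we obtain
$$
N_s\le\binom nk\binom{M-k}{s-k}\le\binom nk\Big(\frac sM\Big)^k\binom Ms. \tag{8}
$$
By (7), the factor $\binom nk(s/M)^k$ is at most $n^k\le e^{7\varepsilon s}$.

It remains to replace $M$ by $L$. We use $\frac{L}{L-i}\le\frac{s}{s-i}$ for $0\le i<s$, the inequality $1+x^2\le e^x$ for $x\ge0$, and $\sum_{r=1}^s r^{-1/2}\le2\sqrt s$. These give
$$
\frac{\binom Ms}{\binom Ls}
=\prod_{i=0}^{s-1}\Big(1+\frac{M-L}{L-i}\Big)
\le\prod_{r=1}^{s}\Big(1+\frac{4\varepsilon^2s}{r}\Big)
\le\exp\Big(2\varepsilon\sum_{r=1}^s\sqrt{\frac sr}\Big)\le e^{4\varepsilon s}. \tag{9}
$$
Hence $N_s\le e^{11\varepsilon s}\binom Ls$. The last sentence of the theorem follows because $m=o(s^2/(\log n)^2)$ means exactly that $\varepsilon\to0$. $\square$

## 5. A slightly wider range

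The size of $Y$ was used only in the trivial bound on $N_k$. Keeping the factor $(s/M)^k$ in (8) gives the following strengthening.

**Corollary 4.** *If $2s\le m=o\big(s^2/\ln^2(3+n/m)\big)$, then $N_s\le2^{o(s)}\binom{(m+\beta)/2}{s}$ with $\beta=\beta_G(m+o(m))$.*

*Proof.* Replace $\ln n$ by $\ell=\ln(3+n/m)\ge1$ in the definition of $\varepsilon$, so that $\varepsilon\to0$. Then (7) holds with $\ell$ in place of $\ln n$, and (8) and (9) are unchanged. Since $M\ge m/2$,
$$
\binom nk\Big(\frac sM\Big)^k\le\Big(\frac nm\Big)^k\Big(\frac{2es}{k}\Big)^k\le e^{7\varepsilon s}\Big(\frac{2es}{k}\Big)^k.
$$
This is $2^{o(s)}$, because $k/s\le7\varepsilon\to0$. $\square$

When $n=O(m)$, the hypothesis becomes $2s\le m=o(s^2)$, the range originally proposed in [1].
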